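\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{constr}{Construction}[section]
\newtheorem{conj}{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\tr}{tr}

\title{Set pair systems with constant cross intersections and Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(A_i,B_i)$, $1\le i\le m$, be pairs of finite sets with $A_i\cap B_i=\emptyset$. F\"uredi, Gy\'arf\'as and Kir\'aly asked how large $m$ can be if the sets are small and the sizes of the cross intersections $A_i\cap B_j$ are prescribed. We prove that if $|A_i\cap B_j|+|A_j\cap B_i|=\lambda$ for all $i\ne j$, then
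\[
\sum_{i=1}^m (2\lambda)^{-(|A_i|+|B_i|)/(2\lambda-1)}\le 1 .
\]
This is sharp whenever a Hadamard matrix of order $2\lambda$ exists. If $|A_i\cap B_j|=t$ for $i\ne j$ and all sets have at most $n$ elements, then it follows that the maximum size is
\begin{itemize}
\item between $(4t-1)^{2r}$ and $(4t)^{2r}$ if $n=r(4t-1)$ and there is a Hadamard matrix of order $4t$,
\item $(c_t+o(1))^n$ for every fixed $t$, where $\ln c_t\sim \ln(4t)/(2t)$ as $t\to\infty$,
\item at most $2.52^n$ if $t=1$.
\end{itemize}
The underlying result is a sharp lower bound on the total order of complete multipartite graphs that cover every edge of a complete graph exactly $\lambda$ times. We determine all cases of equality.
\end{abstract}

\section{Introduction, results}

A \emph{set pair system} (SPS) of size $m$ is a list $(A_1,B_1),\dots,(A_m,B_m)$ of pairs of finite sets with $A_i\cap B_i=\emptyset$ for every $i$. It is \emph{$(a,b)$-bounded} if $|A_i|\le a$ and $|B_i|\le b$ for every $i$. By the theorem of Bollob\'as~\cite{Bol}, an $(a,b)$-bounded SPS with $A_i\cap B_j\neq\emptyset$ for all $i\ne j$ has size at most $\binom{a+b}{a}$.

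F\"uredi, Gy\'arf\'as and Kir\'aly~\cite{FGK} proposed to study this problem with prescribed intersection sizes. Call an SPS \emph{$t$-cross intersecting} if
\[
|A_i\cap B_j|=t\quad\text{for all } i\ne j,
\]
and let $m(a,b,t)$ be the largest size of an $(a,b)$-bounded $t$-cross intersecting SPS. In the notation of~\cite{FGK} this is $m(a,b,*,*,\{t\})$. The function is supermultiplicative, so the growth constant
\[
c_t=\lim_{n\to\infty}m(n,n,t)^{1/n}=\sup_n\, m(n,n,t)^{1/n}
\]
exists.

Earlier work concerns $t=1$. Products of pentagons give $c_1\ge\sqrt5$~\cite{FGK}. Holzman~\cite{Hol} and then Kostochka, McCourt and Nahvi~\cite{KMN} improved Bollob\'as' bound by constant factors. Recently King, Magnan and Palmer~\cite{KMP} proved $m(a,b,1)\le e^{\sqrt{ab}}$. This confirmed the conjecture of~\cite{FGK} that $m(n,n,1)=o\bigl(\binom{2n}{n}\bigr)$, and they asked whether $c_1<e$. Applied with a general $t$, their argument gives $\ln c_t\le 1/\sqrt t$.

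We prove a sharp inequality for a wider class of systems, in which only the sum of the two cross intersections is prescribed. It determines $\ln c_t$ asymptotically, and up to a relative error $O(1/(t\ln t))$ when there is a Hadamard matrix of order $4t$. It also shows that $c_1<e$. It does not give the exact value of any $c_t$; in particular, whether $c_1=\sqrt5$ remains open.

The results are stated in the next three subsections. Section~\ref{notation} fixes notation, Sections~\ref{graphs} and~\ref{upper} contain the proofs of the inequalities, and Section~\ref{constructions} contains the constructions.

\subsection{Equidistant SPS}

Call an SPS \emph{$\lambda$-equidistant} if
\[
|A_i\cap B_j|+|A_j\cap B_i|=\lambda\quad\text{for all } i\ne j .
\]
Here and below $\lambda$ and $t$ are positive integers. Every $t$-cross intersecting SPS is $2t$-equidistant.

\begin{restatable}{thm}{thmequi}\label{equi}
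Every $\lambda$-equidistant SPS satisfies
\[
\sum_{i=1}^m (2\lambda)^{-(|A_i|+|B_i|)/(2\lambda-1)}\le 1 .
\]
In particular, if $k\ge1$ and $|A_i|+|B_i|\le k$ for every $i$, then $m\le(2\lambda)^{k/(2\lambda-1)}$. The last bound is attained by some system if and only if $2\lambda-1$ divides $k$ and there is a Hadamard matrix of order $2\lambda$.
\end{restatable}

Construction~\ref{paley} shows that the exponent is asymptotically best possible as $\lambda\to\infty$, with no assumption on Hadamard matrices.

\subsection{$t$-cross intersecting SPS}

\begin{restatable}{thm}{thmcross}\label{cross}
For all $a,b,t\ge1$ we have $m(a,b,t)\le(4t)^{2\sqrt{ab}/(4t-1)}$. If there is a Hadamard matrix of order $4t$ and $n=r(4t-1)$ for a positive integer $r$, then
\[
(4t-1)^{2r}\le m(n,n,t)\le(4t)^{2r}.
\]
\end{restatable}

\begin{coroll}\label{rate}
If there is a Hadamard matrix of order $4t$, then
\[
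\frac{2\ln(4t-1)}{4t-1}\le\ln c_t\le\frac{2\ln(4t)}{4t-1}.
\]
The upper bound holds for every $t$, and $\ln c_t=\bigl(1+O(t^{-0.47})\bigr)\dfrac{\ln(4t)}{2t}$ as $t\to\infty$.
\end{coroll}

Some numerical values follow. The lower bound for $t=1$ is the one from~\cite{FGK}.
\[
\begin{array}{c|ccccc}
t&1&2&3&4&25\\ \hline
c_t\ge&2.2360&1.7436&1.5464&1.4348&1.0972\\
c_t\le&2.5199&1.8115&1.5712&1.4473&1.0975
\end{array}
\]

\subsection{Multiple partitions of complete graphs}\label{partitions}

Let $q\ge2$. A \emph{$(q,\lambda)$-partition} of $[m]=\{1,\dots,m\}$ is a finite family $(H_v)_{v\in V}$ of complete multipartite graphs with the following properties. Each $H_v$ has its vertices in $[m]$ and has between $2$ and $q$ nonempty parts. Every pair of distinct points of $[m]$ is an edge of exactly $\lambda$ of the graphs. Repeated graphs are allowed. Throughout the paper we write
\[
K=q\lambda,\qquad \beta=1-\frac1q,\qquad \sigma_v=\sqrt{2|E(H_v)|/\beta}.
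\]
By the Cauchy--Schwarz inequality for the sizes of the parts,
\begin{equation}\label{sigma}
1<\sigma_v\le|V(H_v)|\le m,
\end{equation}
and $\sigma_v=|V(H_v)|$ if and only if $H_v$ has $q$ parts of equal size.

An \emph{affine system} is a family of partitions of a $K$-element set, each into $q$ classes of size $\lambda$, such that any two points are separated by exactly $\lambda$ of the partitions. Counting separated pairs shows that it has $(K-1)/(q-1)$ members. For $\lambda=q$ it is an affine plane of order $q$, and the parallel classes of hyperplanes of $\mathrm{AG}(d,q)$ give examples with $\lambda=q^{d-1}$. For $q=2$, write the partitions as $\pm1$ columns and add an all-ones column. The separation condition then says that the rows are orthogonal. Thus an affine system with $q=2$ exists if and only if there is a Hadamard matrix of order $2\lambda$.

Now take a rooted tree in which every non-leaf has $K$ children and all leaves have depth $r$, and identify the leaves with $[m]$, $m=K^r$. Put an affine system on the children of every non-leaf. Each of its partitions defines a complete $q$-partite graph on the leaves below that node. These graphs form a $(q,\lambda)$-partition, which we call an \emph{affine tree}. Our main result says that affine trees are the most economical partitions.

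\begin{restatable}{thm}{thmmain}\label{main}
Every $(q,\lambda)$-partition of $[m]$, $m\ge2$, satisfies
\[
\sum_{v\in V}|V(H_v)|\ \ge\ \sum_{v\in V}\sigma_v\ \ge\ \frac{K-1}{q-1}\,m\log_K m .
\]
The second inequality is an equality if and only if the partition is an affine tree, and then so is the first.
\end{restatable}

For $\lambda=1$ the bound on $\sum|V(H_v)|$ is classical and holds even for coverings. It is due to Hansel~\cite{Han} and to Katona and Szemer\'edi~\cite{KS} for $q=2$; see Fredman and Koml\'os~\cite{FK} for multipartite graphs. For $\lambda\ge2$ the word ``exactly'' matters. Kim and Lee~\cite{KL} (see also Alon~\cite{Alon}) showed that, for fixed $\lambda$, bipartite graphs of total order $(1+o(1))m\log_2m$ can cover every edge \emph{at least} $\lambda$ times. Our bound is larger by the factor $(2\lambda-1)/\log_2(2\lambda)$. The \emph{number} of graphs in a $(2,\lambda)$-partition is the subject of the Graham--Pollak theorem~\cite{GP} and of~\cite{CGP,GV}, where Hadamard matrices also play a role.

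As in~\cite{KMP}, we order the graphs by their number of edges and use the fact that the largest few span a space of small dimension. An argument of this type was used earlier for depth-two circuits by Pudl\'ak~\cite{Pud}. The new step is to treat all size thresholds simultaneously. We couple them through a positive definite quadratic form, chosen so that the inequality comes from a sum of squares which vanishes on affine trees.

\section{Notation and general setting}\label{notation}

We write $\one$ for the all-ones vector of $\RR^m$, $J$ and $I$ for the all-ones and identity matrices, and $\langle X,Y\rangle=\sum_{i,j}X_{ij}Y_{ij}$. If $M_v$ is the $m\times m$ adjacency matrix of $H_v$, then a $(q,\lambda)$-partition satisfies
\begin{equation}\label{identity}
\sum_{v}M_v+\lambda I=\lambda J,\qquad \langle M_v,J\rangle=\langle M_v,M_v\rangle=\beta\sigma_v^2 .
\end{equation}

Given an SPS and an element $v$ of its ground set, put
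\[
X_v=\{i: v\in A_i\},\qquad Y_v=\{i: v\in B_i\}.
\]
These sets are disjoint. If both are nonempty, let $H_v$ be the complete bipartite graph between them. The pair $ij$ is an edge of exactly $|A_i\cap B_j|+|A_j\cap B_i|$ of these graphs. Hence a $\lambda$-equidistant SPS gives a $(2,\lambda)$-partition with
\begin{equation}\label{dual}
\sigma_v=2\sqrt{|X_v||Y_v|}.
\end{equation}
Conversely, every $(2,\lambda)$-partition arises in this way.

We use two operations on systems. The first is the \emph{product} of~\cite{FGK}. Given systems $(A_i,B_i)$ and $(A'_j,B'_j)$, take for every $i$ a copy $(A'_{i,j},B'_{i,j})_j$ of the second system on a new ground set, and form all pairs $(A_i\cup A'_{i,j},\,B_i\cup B'_{i,j})$. Two pairs with different $i$ have cross intersections only in the first system, and two pairs with the same $i$ only in the $i$th copy. So a product of $t$-cross intersecting systems is $t$-cross intersecting, and a product of $\lambda$-equidistant systems is $\lambda$-equidistant. The sizes of the systems multiply and the sizes of the sets add.

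The \emph{sum} of two systems of the same size on disjoint ground sets consists of the pairs $(A_i\cup A_i',\,B_i\cup B_i')$. Here the sizes of the cross intersections add.

\section{Multiple partitions -- proofs}\label{graphs}

\subsection{A quadratic form}

Let $\FF$ be the vector space of left-continuous step functions $f:(0,\infty)\to\RR$ that have finitely many jumps in each bounded interval, vanish on $(0,1]$, and satisfy $f(x)=O(1/x)$. For $f,g\in\FF$ put
\[
L(f)=\int_0^\infty f(x)\frac{dx}{x},\qquad
\bar f(s)=\int_s^{Ks}f(x)\frac{dx}{x},\qquad
Q(f,g)=\int_0^\infty\bar f(s)\bar g(s)\,ds,
\]
and write $Q(f)=Q(f,f)$. The form $Q$ is positive definite. Indeed, if $Q(f)=0$, then $\bar f=0$. Differentiating and using left-continuity gives $f(Ks)=f(s)$ for all $s$, and so $f=0$.

We need the following members of $\FF$. Let $\gamma(x)=0$ for $x\le1$, and
\[
\gamma(x)=K^{-j}\quad\text{for } K^j<x\le K^{j+1},\quad j=0,1,2,\dots
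\]
For $\sigma,\tau\ge1$ let $\gamma_\sigma(x)=\gamma(x/\sigma)/\sigma$, and let $\chi_\tau$ be the indicator function of $(1,\tau]$. Put
\[
\varphi_0=\chi_m+m\gamma_m .
\]
Thus $0\le\varphi_0\le1$, and $\varphi_0=1$ on $(1,Km]$. Define
\[
\Delta(x)=\int_x^K\ln\frac Ky\,dy=K-x-x\ln\frac Kx\quad(1\le x\le K),
\]
and $\Delta(x)=0$ for $x>K$. Note that $\Delta\ge0$. Finally, we use the constants
\begin{gather*}
\ell=\ln K,\qquad G=\frac{(K-1)^2}{K},\qquad R=2(K-1-\ell)>0,\\
D=\int_1^K\Delta(x)\frac{dx}x=(K+1)\ell-2(K-1),\qquad C=R+2D=2K\ell-2(K-1).
\end{gather*}
They satisfy
\begin{equation}\label{constants}
C+R=\Bigl(1-\frac1K\Bigr)C+2G=2(K-1)\ell .
\end{equation}

\begin{lemma}\label{form}
Let $\sigma,\tau\ge1$.
\begin{enumerate}[\rm(a)]
\item If $f\in\FF$ vanishes on $(0,\sigma]$, then
$\displaystyle Q(f,\gamma_\sigma)=G\,L(f)-\int_\sigma^{K\sigma}f(x)\Delta(x/\sigma)\frac{dx}x$.
\item $G\,L(\gamma)=(K-1)\ell$ and $Q(\gamma_\sigma)=R/\sigma$.
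\item $\displaystyle Q(\chi_\tau)=\frac RK(\tau-1)-\frac2K\int_1^\tau\Delta(x)\frac{dx}x$.
\item $Q(\varphi_0)=R+2G(m-1)$ and $G\,L(\varphi_0)=G\ln m+(K-1)\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From the definition,
\[
\bar\gamma(s)=\begin{cases}0& s\le 1/K,\\ \ln(Ks)&1/K\le s\le1,\\ \ln(K/s)+K^{-1}\ln s&1\le s\le K,\end{cases}
\]
and $\bar\gamma(Ks)=\bar\gamma(s)/K$ for $s\ge1$. Put $\Gamma(x)=\int_{x/K}^x\bar\gamma(s)\,ds$. Its derivative $\bar\gamma(x)-\bar\gamma(x/K)/K$ equals $\ln(K/x)$ on $[1,K]$ and $0$ on $[K,\infty)$. So $\Gamma+\Delta$ is constant on $[1,\infty)$. Its value is
\[
\Gamma(1)+\Delta(1)=\Bigl(\ell-1+\frac1K\Bigr)+(K-1-\ell)=G.
\]
Changing the order of integration gives $Q(f,\gamma_\sigma)=\int_0^\infty f(x)\Gamma(x/\sigma)\,dx/x$, and (a) follows.

(b) We have $L(\gamma)=\ell\sum_{j\ge0}K^{-j}=K\ell/(K-1)$. By (a), $\sigma Q(\gamma_\sigma)=(K-1)\ell-D=R$.

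(c) If $y\le x$, then the set of those $s$ for which both $x$ and $y$ lie in $[s,Ks]$ has length $\max\{y-x/K,0\}$. Therefore
\[
Q(\chi_\tau)=2\int_1^\tau\left(\int_{\max\{1,x/K\}}^x\Bigl(y-\frac xK\Bigr)\frac{dy}y\right)\frac{dx}x .
\]
The integral of $(y-x/K)/y$ over $[x/K,x]$ is $xR/(2K)$. For $x<K$ its integral over $[x/K,1]$ is $\Delta(x)/K$. So the inner integral equals $xR/(2K)-\Delta(x)/K$ for all $x\ge1$, which gives (c).

(d) The function $\bar\varphi_0(s)$ equals $\bar\gamma(s)$ for $s\le1$, equals $\ell$ for $1\le s\le m$, and equals $\bar\gamma(s/m)$ for $s\ge m$. Put
\[
R_1=\int_0^1\bar\gamma(s)^2ds=\ell^2-2\ell+2-\frac2K .
\]
By (b), $\int_1^\infty\bar\gamma(s)^2ds=R-R_1$. Hence
\[
Q(\varphi_0)=R_1+(m-1)\ell^2+m(R-R_1)=R+(m-1)(R+\ell^2-R_1),
\]
and $R+\ell^2-R_1=2G$. The second formula follows from $L(\varphi_0)=\ln m+L(\gamma)$.
\end{proof}

\subsection{A chain of subspaces}

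Fix a $(q,\lambda)$-partition of $[m]$. The first lemma rests on a special case of an eigenvalue bound of Nikiforov~\cite{Nik}. We include the short proof.

\begin{lemma}\label{eigen}
If $P$ is a symmetric matrix with all eigenvalues in $[0,1]$, then $\langle P,M_v\rangle\le\beta\sigma_v$.
\end{lemma}

\begin{proof}
Let $\bp_1,\bp_2,\dots$ be the characteristic vectors of the parts of $H_v$, and let $\bp$ be their sum. Then $M_v=\bp\bp^T-\sum_a\bp_a\bp_a^T$. This nonzero matrix has trace $0$, rank at most $q$, and at most one positive eigenvalue. So it has exactly one positive eigenvalue $\rho$, and at most $q-1$ negative ones, whose sum is $-\rho$. Consequently
\[
\beta\sigma_v^2=\tr M_v^2\ge\rho^2+\frac{\rho^2}{q-1}=\frac{\rho^2}{\beta},
\]
that is, $\rho\le\beta\sigma_v$. Computing in an orthonormal eigenbasis of $M_v$ gives $\langle P,M_v\rangle\le\rho$.
\end{proof}

In every $H_v$ mark all parts but one. For $x\ge1$ let $W(x)\subseteq\RR^m$ be spanned by $\one$ and the characteristic vectors of the marked parts of the graphs $H_v$ with $\sigma_v\ge x$. Let $P(x)$ be the orthogonal projection onto $W(x)$. The second claim of the next lemma is essentially Tverberg's proof~\cite{Tve} of the Graham--Pollak theorem.

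\begin{lemma}\label{chain}
If $1\le x\le\sigma_v$, then $\langle P(x),M_v\rangle=0$. Moreover, $W(1)=\RR^m$.
\end{lemma}

\begin{proof}
We have $\langle P(x),M_v\rangle=\sum_{a\ne b}\bp_a^TP(x)\bp_b$. In each term one of the two vectors lies in $W(x)$, so the term equals $\bp_a^T\bp_b=0$. Now take the inner product of $P(1)$ with the first identity in~\eqref{identity}. This gives $\tr P(1)=\one^TP(1)\one=m$.
\end{proof}

Apply the Gram--Schmidt process to $\one$ followed by the marked parts in order of decreasing $\sigma_v$, discarding dependent vectors. By Lemma~\ref{chain} we obtain an orthonormal basis $\bu_0=\one/\sqrt m,\ \bu_1,\dots,\bu_{m-1}$ of $\RR^m$. For $k\ge1$ let $\tau_k$ be the value $\sigma_v$ of the graph that produced $\bu_k$. Then $W(x)$ is spanned by $\bu_0$ and the $\bu_k$ with $\tau_k\ge x$. Each graph produces at most $q-1$ vectors, so
\begin{equation}\label{count}
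\sum_{k=1}^{m-1}\tau_k\le(q-1)\sum_v\sigma_v .
\end{equation}
Put $\varphi_k=\chi_{\tau_k}$ for $k\ge1$, and define
\[
\Pi(x)=\sum_{k=0}^{m-1}\varphi_k(x)\,\bu_k\bu_k^T .
\]
All entries $\Pi_{ij}$ belong to $\FF$, and the eigenvalues of $\Pi(x)$ lie in $[0,1]$. By~\eqref{sigma},
\begin{equation}\label{ranges}
\Pi(x)=\begin{cases}0&x\le1,\\ P(x)&1<x\le m,\\ \gamma_m(x)J&x>m.\end{cases}
\end{equation}

\subsection{The sum of squares}

\thmmain*

In an affine tree, $P(x)$ averages over subtrees, and one finds that $\Pi_{ii}=\gamma$ and that $\Pi_{ij}=\gamma_{\sigma_v}$ for every edge $ij$ of $H_v$. The proof measures the deviation from these identities.

\begin{proof}
The first inequality is~\eqref{sigma}. For the second, consider the nonnegative quantity
\begin{equation}\label{sos}
S=\sum_v\sum_{i,j}(M_v)_{ij}\,Q(\Pi_{ij}-\gamma_{\sigma_v})+\lambda\sum_iQ(\Pi_{ii}-\gamma).
\end{equation}
Put $g_v(x)=\langle\Pi(x),M_v\rangle$ and expand the squares. By~\eqref{identity}, every $Q(\Pi_{ij})$ occurs with coefficient $\lambda$. Since the $\bu_k$ are orthonormal,
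\[
\sum_{i,j}Q(\Pi_{ij})=\sum_kQ(\varphi_k),\qquad \sum_i\Pi_{ii}=\sum_k\varphi_k .
\]
Using Lemma~\ref{form}(b) and $\langle M_v,J\rangle=\beta\sigma_v^2$, we obtain
\begin{equation}\label{expand}
S=\sum_v\bigl(\beta R\sigma_v-2Q(g_v,\gamma_{\sigma_v})\bigr)
+\lambda\sum_{k=0}^{m-1}\bigl(Q(\varphi_k)-2Q(\varphi_k,\gamma)+R\bigr).
\end{equation}

We estimate the first sum. By Lemma~\ref{chain} and~\eqref{ranges}, $g_v$ vanishes on $(0,\sigma_v]$. By Lemma~\ref{eigen}, $g_v\le\beta\sigma_v$ everywhere. As $\Delta\ge0$, Lemma~\ref{form}(a) gives
\[
Q(g_v,\gamma_{\sigma_v})\ge G\,L(g_v)-\beta D\sigma_v .
\]
Also, by~\eqref{identity},
\[
\sum_vg_v=\lambda\bigl(\langle\Pi,J\rangle-\tr\Pi\bigr)=\lambda\Bigl(m\varphi_0-\sum_{k=0}^{m-1}\varphi_k\Bigr).
\]
Substituting these into~\eqref{expand} yields
\begin{equation}\label{middle}
S\le\beta C\sum_v\sigma_v-2\lambda mG\,L(\varphi_0)+\lambda\sum_{k=0}^{m-1}T_k,
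\end{equation}
where, by Lemma~\ref{form}(a) with $\sigma=1$,
\[
T_k=Q(\varphi_k)+R+2\bigl(G\,L(\varphi_k)-Q(\varphi_k,\gamma)\bigr)
=Q(\varphi_k)+R+2\int_1^K\varphi_k(x)\Delta(x)\frac{dx}x .
\]

For $k\ge1$, Lemma~\ref{form}(c) gives
\[
T_k=\frac RK\tau_k+\Bigl(1-\frac1K\Bigr)\Bigl(R+2\int_1^{\tau_k}\Delta(x)\frac{dx}x\Bigr)
\le\frac RK\tau_k+\Bigl(1-\frac1K\Bigr)C .
\]
Since $\varphi_0=1$ on $(1,K]$, Lemma~\ref{form}(d) gives $T_0=R+C+2G(m-1)$. Add these relations and use~\eqref{constants}, \eqref{count} and $\lambda(q-1)/K=\beta$:
\[
\lambda\sum_{k=0}^{m-1}T_k\le\beta R\sum_v\sigma_v+2\lambda m(K-1)\ell .
\]
By Lemma~\ref{form}(d), $2\lambda mG\,L(\varphi_0)=2\lambda Gm\ln m+2\lambda m(K-1)\ell$. The terms $2\lambda m(K-1)\ell$ cancel in~\eqref{middle}. Using~\eqref{constants} once more, we arrive at
\begin{equation}\label{final}
0\le S\le2\beta(K-1)\ell\sum_v\sigma_v-2\lambda Gm\ln m .
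\end{equation}
Since $\lambda G/\bigl(\beta(K-1)\bigr)=(K-1)/(q-1)$, this is the second inequality of the theorem.

\medskip
We turn to the case of equality. In an affine tree of depth $r$, every graph has $q$ equal parts and every point lies in $r(K-1)/(q-1)$ graphs. So both inequalities are equalities.

Conversely, suppose that the second inequality is an equality. Then $S=0$ by~\eqref{final}. As $Q$ is positive definite, \eqref{sos} shows that
\begin{equation}\label{profiles}
\Pi_{ii}=\gamma\ \text{ for all } i,\qquad \Pi_{ij}=\gamma_{\sigma_v}\ \text{ for all } v \text{ and all } ij\in E(H_v).
\end{equation}
By~\eqref{ranges}, the functions $\gamma$, $\gamma_m$ and $\gamma_{\sigma_v}$ agree on $(m,\infty)$. Comparing the positions of their jumps shows that $m$ and all the $\sigma_v$ are powers of $K$. Write $m=K^r$. By~\eqref{profiles}, all graphs containing a given edge $ij$ have the same value $\sigma_v=K^{h(i,j)}$, where $1\le h(i,j)\le r$. Put $h(i,i)=0$.

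Let $0\le d<r$ and $N_i=\{j:h(i,j)\le d\}$. By~\eqref{ranges} and~\eqref{profiles}, the $(i,j)$ entry of $P(K^{d+1})$ is $K^{-d}$ if $j\in N_i$, and $0$ otherwise. This matrix is a projection, so $|N_i\cap N_j|=K^d$ whenever $j\in N_i$. Taking $j=i$ gives $|N_i|=K^d$, and hence $N_i=N_j$ for $j\in N_i$. Thus $h(i,j)\le d$ is an equivalence relation with classes of size $K^d$. This is trivially true for $d=r$ as well. Call these classes \emph{$d$-blocks}. Under inclusion the blocks form a tree of depth $r$ in which every non-leaf has $K$ children.

Consider a graph $H_v$ with $\sigma_v=K^d$. It is connected and all its edges have $h(i,j)=d$, so it lies inside one $d$-block. By~\eqref{sigma} it spans this block and has $q$ equal parts. Two points of the same $(d-1)$-block are not adjacent in $H_v$, so every part is a union of $(d-1)$-blocks. Therefore the graphs spanning a given $d$-block partition its $K$ children into $q$ equal classes. These are the only graphs that join points of two different children, so they separate any two children exactly $\lambda$ times. They form an affine system, and the partition is an affine tree.
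\end{proof}

\section{Set pair systems -- upper bounds}\label{upper}

In this section $q=2$, so $K=2\lambda$. Consider a $\lambda$-equidistant SPS of size $m\ge2$. Theorem~\ref{main}, \eqref{dual} and the Cauchy--Schwarz inequality give
\begin{equation}\label{sps}
\begin{split}
(K-1)\,m\log_Km&\le2\sum_v\sqrt{|X_v||Y_v|}\\
&\le2\Bigl(\sum_i|A_i|\Bigr)^{1/2}\Bigl(\sum_i|B_i|\Bigr)^{1/2}\le\sum_i\bigl(|A_i|+|B_i|\bigr).
\end{split}
\end{equation}

\thmequi*

\begin{proof}
Put $\theta=K^{-1/(K-1)}$. If $|A_i|+|B_i|\le k$ for all $i$, then $m\le\theta^{-k}$ by~\eqref{sps}; for $m\le 1$ this is trivial. Suppose that $k\ge1$ and $m=\theta^{-k}$. Then $m\ge2$ and~\eqref{sps} holds with equality, so the associated partition is an affine tree, of depth $r$ say. Hence $k=r(K-1)$ and there is a Hadamard matrix of order $K$. Conversely, if $k=r(K-1)$ and such a matrix exists, then an affine tree of depth $r$ gives an SPS of size $K^r$ with $|A_i|+|B_i|=k$.

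The weighted inequality follows by the power trick familiar from Karush's proof~\cite{Kar} of the Kraft--McMillan inequality. Let
\[
w=\sum_i\theta^{|A_i|+|B_i|},\qquad k^*=\max_i\bigl(|A_i|+|B_i|\bigr).
\]
The product of $N$ copies of the system is $\lambda$-equidistant, and its weight is $w^N$. For each $j$, its pairs of total size $j$ form a $\lambda$-equidistant SPS, so there are at most $\theta^{-j}$ of them. They contribute at most $1$ to the weight. Thus $w^N\le Nk^*+1$ for every $N$, and $w\le1$.
\end{proof}

\thmcross*

\begin{proof}
An $(a,b)$-bounded $t$-cross intersecting SPS is $2t$-equidistant. So~\eqref{sps} with $K=4t$ gives $(4t-1)\log_{4t}m\le2\sqrt{ab}$. The lower bound is Construction~\ref{hadamard}.
\end{proof}

Theorem~\ref{cross} gives the first two assertions of Corollary~\ref{rate} and the upper estimate in the third. The matching lower estimate is Construction~\ref{paley}.

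\section{Constructing $t$-cross intersecting SPS}\label{constructions}

Both constructions use classical designs as the factors of a product.

\begin{constr}\label{hadamard}
Take a Hadamard matrix of order $4t$ whose first row and first column consist of ones. In any two other rows, each of the four sign patterns occurs in exactly $t$ columns. Delete the first row and the first column. Let $A_i$ and $B_i$ be the positions of $+1$ and $-1$ in the $i$th remaining row. This is a $(2t-1,2t)$-bounded $t$-cross intersecting SPS of size $4t-1$. Exchanging the roles of $A_i$ and $B_i$ gives a $(2t,2t-1)$-bounded one. The product of $r$ copies of each shows that
\[
m(n,n,t)\ge(4t-1)^{2r}\quad\text{for } n=r(4t-1).
\]
\end{constr}

\begin{constr}\label{paley}
Let $t$ be large. By the theorem of Baker, Harman and Pintz~\cite{BHP}, the interval $[x-x^{0.525},x]$ contains a prime for all large $x$. So there is a prime $p\le4t-1$ with $p=4t-O(t^{0.525})$.

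If $p\equiv3\pmod4$, put $t'=(p+1)/4$ and take the system of size $p$ that Construction~\ref{hadamard} obtains from Paley's Hadamard matrix of order $p+1$~\cite{Pal}. If $p\equiv1\pmod4$, put $t'=(p-1)/4$. Let $\eta$ be the quadratic character of $\mathbb{Z}_p$, and define
\[
A_i=\{z:\eta(z-i)=1\},\qquad B_i=\{z:\eta(z-i)=-1\}\qquad(i\in\mathbb{Z}_p).
\]
For $i\ne j$ we have $\sum_z\eta(z-i)\eta(z-j)=-1$ and $\eta(i-j)=\eta(j-i)$. Hence
\[
|A_i\cap B_j|=\frac14\sum_{z\ne i,j}\bigl(1+\eta(z-i)\bigr)\bigl(1-\eta(z-j)\bigr)=\frac{p-1}4 .
\]
In both cases we get a $(2t,2t)$-bounded $t'$-cross intersecting SPS of size $p$, where $0\le t-t'=O(t^{0.525})$.

The product of $\lceil\log_2p\rceil$ copies of the system $(\{1\},\{2\}),(\{2\},\{1\})$ contains a $1$-cross intersecting SPS of size $p$ whose sets have $\lceil\log_2p\rceil$ elements. Add $t-t'$ copies of it, using the sum operation. The result is an $(n,n)$-bounded $t$-cross intersecting SPS of size $p$ with $n=2t+O(t^{0.525}\ln t)$. Therefore
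\[
\ln c_t\ge\frac{\ln p}{n}=\bigl(1-O(t^{-0.47})\bigr)\frac{\ln(4t)}{2t}.
\]

This system is $2t$-equidistant. To make it $(2t+1)$-equidistant, add a $1$-equidistant SPS of size $p$ with $|A_i|+|B_i|=\lceil\log_2p\rceil$, taken from a power of the system $(\{1\},\emptyset),(\emptyset,\{1\})$. So for all large $\lambda$ there is a $\lambda$-equidistant SPS of size $(2-o(1))\lambda$ with $|A_i|+|B_i|\le(2+o(1))\lambda$. Its powers show that the exponent in Theorem~\ref{equi} is asymptotically best possible.
\end{constr}

\section{Conjectures, open problems}

The gap between $4t-1$ and $4t$ in Theorem~\ref{cross} corresponds to the row deleted in Construction~\ref{hadamard}. We expect the lower bound to be the truth, except for $t=1$.

\begin{conj}
If $t\ge2$ and there is a Hadamard matrix of order $4t$, then $c_t=(4t-1)^{2/(4t-1)}$.
\end{conj}

When $4t+1$ is prime, the quadratic residue system of Construction~\ref{paley} gives $c_t\ge(4t+1)^{1/(2t)}$. For $t=1$ this system is the pentagon of~\cite{FGK}, and $t=1$ is the only value for which this bound exceeds $(4t-1)^{2/(4t-1)}$. We believe that $c_1=\sqrt5$.

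Closing these gaps requires an argument that distinguishes $A_i\cap B_j$ from $A_j\cap B_i$. Indeed, take the SPS of an affine tree of depth $r$ with $K=4t$, keep the pairs with the most frequent value of $|A_i|$, and multiply this system by its copy with $A_i$ and $B_i$ exchanged. The result is an $(n,n)$-bounded $2t$-equidistant SPS of size at least $(4t)^{2r}/(n+1)^2$, where $n=r(4t-1)$. So the upper bound in Corollary~\ref{rate} is the exact growth rate in this wider class.

The unbalanced case is also open. The blocks of a symmetric design of order $t$ with block size $a$ on $a+b$ points, paired with their complements, form an $(a,b)$-bounded $t$-cross intersecting SPS of size $a+b$. It would be interesting to know whether products of these systems are asymptotically optimal when $b/a$ is fixed and $t$ is large.

\end{document}
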